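\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\bar\nabla}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Global-in-time uniform regularity and inviscid limit for the incompressible magnetohydrodynamics system with a no-slip wall and a transverse magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

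\begin{abstract}
We study the three dimensional incompressible magnetohydrodynamics (MHD) equations in $\mathbb T^2\times\mathbb R_+$, above a perfectly conducting no-slip wall, near a uniform magnetic field normal to the wall. Small localized compatible data generate global smooth solutions. Neither the size of the data nor the Lipschitz bound of the solution depends on the viscosity $\nu$ and the resistivity $\eta$, as long as $\nu/\eta$ stays in a compact subset of $(0,\infty)$. As all dissipation vanishes, the solutions converge to a global solution of ideal MHD. Near the wall the convergence is uniform for $0\le t<\infty$. In the whole domain it is uniform up to times $o(1/\nu)$, and this range is optimal.
\end{abstract}

\section{Introduction}
A viscous and electrically conducting fluid of constant density obeys the MHD equations
\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=B\cdot\nabla B+\nu\Delta u,\\
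\p_tB+u\cdot\nabla B=B\cdot\nabla u+\eta\Delta B,\\
\dv u=\dv B=0 .
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $p$ the total pressure. We pose \eqref{mhd} in $\Omega=\{(x,y):x\in\mathbb T^2,\ y>0\}$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, and write vectors as $h=(h_\parallel,h_3)$. The wall is a perfect conductor, the fluid sticks to it, and the magnetic field crosses it:
\begin{equation}\label{bc}
u=0,\qquad B_3=1,\qquad \p_yB_\parallel=0\qquad\text{on } y=0 .
\end{equation}
We fix an arbitrary $\kappa\ge1$ and assume
\begin{equation}\label{range}
0<\nu,\eta\le1,\qquad \kappa^{-1}\le\nu/\eta\le\kappa .
\end{equation}
The \emph{ideal problem} is \eqref{mhd} with $\nu=\eta=0$, together with the first two conditions in \eqref{bc}.

Let us recall what is known. For the Navier--Stokes equations, uniform Sobolev estimates are available under a slip condition \cite{MR}. Under the no-slip condition a Prandtl layer forms. It can be controlled for a short time for analytic data \cite{SC}, but it may be unstable in Sobolev spaces \cite{Gr}. A tangential magnetic field stabilizes the layer for a short time \cite{LXY1}, whereas a transverse field removes it at leading order. The latter fact was proved by Liu, Xie and Yang \cite{LXY2} for incompressible non-resistive flow, and by Cui, Li and Xie for two dimensional compressible flow, without resistivity in \cite{CLX1} and with resistivity in \cite{CLX2}. See also Wang and Xin \cite{WX}. The mechanism is that $B\cdot\nabla$ contains $\p_y$, so the equations express normal derivatives through tangential ones. These results are local in time.

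In the whole space, Bardos, Sulem and Sulem \cite{BSS} constructed global solutions of ideal MHD near a uniform field. Global estimates uniform in the dissipation are due to He, Xu and Yu \cite{HXY} and to Cai and Lei \cite{CL} for $\nu=\eta$. Wei and Zhang \cite{WZ} allowed $\nu$ and $\eta$ to differ slightly, and also treated slip walls parallel to the field. See \cite{JRZ} for recent work on the Cauchy problem. Other global results with a boundary keep part of the dissipation fixed. Gao, Peng, Wu and Yao \cite{GPWY} do so for a slip wall. For a no-slip wall, Gao, Wu and Xie \cite{GWX} let the vertical resistivity of a compressible fluid vanish, and they list the global-in-time vanishing viscosity limit for MHD as an open problem.

Our aim is to solve this problem for \eqref{mhd}--\eqref{bc} near the state $(u,B)=(0,e_3)$. To our knowledge, no earlier estimate for MHD with a no-slip wall is uniform both in time and in all dissipation coefficients. We start from the mechanism of \cite{CLX1,LXY2}, and have to overcome two further obstacles. First, the wall reflects Alfv\'en waves through a nonlocal pressure. This pressure is linear in the solution, so it is not a small error in weighted estimates. Second, when $\nu\ne\eta$ the outgoing wave keeps producing an incoming wave until times of order $1/\nu$, so the two families do not separate.

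To state the results, set
\[
z_\pm=u\pm(B-e_3),\quad \mu=\frac{\nu+\eta}2,\quad \mu'=\frac{\nu-\eta}2,\quad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad D=\begin{pmatrix}\mu&\mu'\\ \mu'&\mu\end{pmatrix}.
\]
The matrices act on pairs $z=(z_+,z_-)$. For two pairs we write $(z\cdot\nabla h)_\pm=z_\mp\cdot\nabla h_\pm$. Then \eqref{mhd}--\eqref{bc} becomes
\begin{gather}
\p_tz-J\p_yz+z\cdot\nabla z+\nabla p=D\Delta z,\qquad \dv z_\pm=0,\label{els}\\
z_++z_-=0,\qquad z_{\pm,3}=0,\qquad \p_y(z_+-z_-)_\parallel=0\qquad\text{on }y=0 .\label{bcz}
\end{gather}
We denote by $\p=(\p_t,\p_{x_1},\p_{x_2})$ the tangential derivatives, and put $\bn=(\p_t,\nabla)$ and
\[
|f|_k^2(t,y)=\sum_{|\alpha|\le k}\|\p^\alpha f(t,\cdot,y)\|_{L^2(\mathbb T^2)}^2,\qquad
\|f\|_k^2(t)=\int_0^\infty|f|_k^2\,dy,\qquad w_\pm=\langle y\pm t\rangle ,
\]
where $\langle s\rangle=(1+s^2)^{1/2}$.

A \emph{datum} is a pair $z_0$ of divergence free fields, tangent to the wall, with $\jy z_0\in H^k(\Omega)$ for all $k$. With $\mathbb P$ the Leray projector, its formal time derivatives are
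\[
z^{(0)}=z_0,\qquad z^{(j+1)}=\mathbb P\Big(J\p_yz^{(j)}+D\Delta z^{(j)}-\sum_{i\le j}\tbinom ji z^{(i)}\cdot\nabla z^{(j-i)}\Big).
\]
The datum is \emph{compatible} if every $z^{(j)}$ satisfies \eqref{bcz}. It is \emph{ideally compatible} if every $z^{(j)}$, computed with $D=0$, satisfies the first two conditions in \eqref{bcz}. These conditions are necessary for smoothness up to $t=0$.

\begin{theorem}[Global uniform regularity]\label{T1}
Let $m\ge9$ and $\kappa\ge1$. There are $\eps_0,C>0$, depending only on $m$ and $\kappa$, with the following property. Assume \eqref{range}. Let $z_0$ be a compatible datum, and suppose that $z^{(j)}=\varphi_j+\psi_j$ with
\begin{equation}\label{data}
\sum_{j\le m+1,\ |\beta|\le m}\Big(\|\jy\p_x^\beta\varphi_j\|_{H^2}+\mu^{-\frac12}\|\jy\p_x^\beta\psi_j\|_{H^1}+\mu^{\frac12}\|\jy\p_x^\beta\psi_j\|_{H^2}\Big)\le\eps\le\eps_0 .
\end{equation}
Then \eqref{els}--\eqref{bcz} has a unique global smooth solution with $z(0)=z_0$, and
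\begin{gather}
\sup_{t\ge0}\big(\|z\|_{m-1}^2+\|\nabla z\|_{m-2}^2+\|\nabla z\|_{L^\infty}^2\big)+\mu\int_0^\infty\big(\|\nabla z\|_{m-1}^2+\|\Delta z\|_{m-2}^2\big)dt\le C\eps^2,\label{est}\\
|z_\pm(t,x,y)|\le C\eps\big(w_\pm^{-1/2}+\mu^{1/2}\big).\label{dec}
\end{gather}
\end{theorem}

\begin{theorem}[Global inviscid limit]\label{T2}
Let $z_0$ be an ideally compatible datum with $\|\jy z_0\|_{H^{2m+3}}\le\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] The ideal problem has a unique global solution $z^0$ with $z^0(0)=z_0$ which satisfies \eqref{est}--\eqref{dec} with $\mu=0$.
\item[(b)] For all $\nu,\eta$ as in \eqref{range} there is a global smooth solution $z$ of \eqref{els}--\eqref{bcz} which satisfies \eqref{est}, \eqref{dec} and $\|z(0)-z_0\|_{L^2}\le C\eps\mu^{1/2}$.
\item[(c)] Consider the family in (b), or any family of solutions from Theorem \ref{T1} with $z(0)\to z_0$ in $L^2$ as $\mu\to0$. If $\mu T_\mu\to0$, then
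\begin{equation}\label{conv1}
\lim_{\mu\to0}\ \sup_{0\le t\le T_\mu}\|z(t)-z^0(t)\|_{L^2\cap L^\infty(\Omega)}=0 .
\end{equation}
Moreover, for every $\ell>0$ and $0\le\theta<1$,
\begin{equation}\label{conv2}
\lim_{\mu\to0}\ \sup_{0\le t<\infty}\|z(t)-z^0(t)\|_{L^\infty(\{y\le\ell+\theta t\})}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

As in \cite{CLX1}, the norm of the data includes time derivatives. The terms $\psi_j$ allow a layer of width and amplitude $\mu$. If $z_{0,+}$ and $z_{0,-}$ have disjoint compact supports in $\Omega$, then $z_0$ is ideally compatible, and it is compatible whenever $\nu=\eta$. This covers an arbitrary small wave packet sent towards the wall.

The range in \eqref{conv1} is optimal, and \eqref{conv2} fails for $\theta=1$. Indeed, let $\nu=\eta$ and let $z$ be horizontal and independent of $x$. The function equal to $z_-(t,y)$ for $y>0$ and to $-z_+(t,-y)$ for $y<0$ is annihilated by $\p_t+\p_y-\mu\p_y^2$ on $\mathbb R$. At any time $c/\mu$ it differs from the ideal solution by a fixed amount near $y=t$. We do not treat $\eta=0$, non-periodic horizontal variables, or incompatible data.

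The proof runs as follows. A change of unknown due to Ukai \cite{Uk} removes the linear pressure and makes the linear problem local in $y$. We then write $z=v+r$, in the spirit of the splitting used in \cite{WZ}. The part $v$ sees equal diffusion coefficients and carries the weights $w_\pm$ of \cite{BSS,HXY,CL}. The part $r$ absorbs the cross diffusion. It has no weight and one derivative less, but its size is only $\mu^{1/2}$. Products of opposite waves are controlled by an interaction functional of the type introduced by Glimm \cite{Gl} and used for viscous systems in \cite{BB}. We apply this functional, and the ghost weight of \cite{Al}, only after the total dissipation has been bounded. For this reason $\nu/\eta$ need not be close to $1$. Finally, the transverse field gives the normal derivatives, including a sharp bound on $\mu\Delta v$, which is the source of $r$.

Section 2 sets up the reformulation and the norms. Section 3 treats tangential derivatives and Section 4 normal derivatives. The theorems are proved in Section 5. Constants implicit in $\lesssim$ depend only on $m$ and $\kappa$.

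\section{Preliminaries}
\subsection{Elementary inequalities}
We work on a time interval $[-1,T]$, with functions vanishing near $t=-1$, and put $\tn f_k^2=\int_{-1}^T\|f\|_k^2dt$. Weights inside norms are not differentiated, so that $|w_\pm f|_k$ means $w_\pm|f|_k$. For a pair, $wV=(w_+V_+,w_-V_-)$. The scalar product of $L^2(\mathbb T^2)$ is $(\cdot,\cdot)$. For functions of $(t,y)$, the space $L^2$ is $L^2((-1,T)\times\mathbb R_+)$.

Sobolev embedding in $x$ and in $t$ gives, for $k\ge4$ and $l\ge1$,
\begin{gather}
|fg|_0\lesssim|f|_2|g|_0,\qquad |fg|_k\lesssim|f|_{k-1}|g|_k+|f|_k|g|_2,\label{prod}\\
\sup_t\|f\|_{l-1}\lesssim\tn f_l .\label{time}
\end{gather}
The second bound in \eqref{prod} holds for each term of the Leibniz expansion.

Call $a(t,y)\ge0$ an \emph{envelope} if $a(t,y)\le e^{|y-y'|/4}a(t,y')$ for all $y,y'$. Then $\sup_ya\lesssim\|a\|_{L^2_y}$. The local norm
\[
[f]_k(t,y)=\Big(\int_0^\infty e^{-|y-y'|/2}|f|_k^2(t,y')\,dy'\Big)^{1/2}
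\]
is an envelope, and its $L^2_y$ norm is comparable to $\|f\|_k$. Call $\varrho>0$ \emph{admissible} if $\varrho(y)\lesssim e^{|y-y'|/2}\varrho(y')$. The functions $w_+^iw_-^ja^l$, with $i,j,l\in\{-1,0,1\}$ and $a$ a positive envelope, are admissible uniformly in $t$. For admissible $\varrho$ and $0<s\le1$,
\begin{equation}\label{loc}
\|\varrho f\|_k\lesssim\|\varrho[f]_k\|_{L^2_y},\qquad |f|_k^2\lesssim s^{-1}[f]_k^2+s[\p_yf]_k^2 .
\end{equation}
Since $|\bn w_\pm|\lesssim1$, one may insert $w_\pm$ in \eqref{time} and \eqref{loc}.

\subsection{Removal of the pressure}
Let $\Lambda=(-\Delta_x)^{1/2}$ and $R=\nabla_x\Lambda^{-1}$, with $R=0$ on functions independent of $x$. The operator $\A=-R\dv_x$ is symmetric and nonnegative. For vector fields set
\[
\U E=E_\parallel+RE_3,\qquad \Q E=R\int_y^\infty e^{-(y'-y)\Lambda}\dv E(y')\,dy',\qquad \W=\U+\Q .
\]

\begin{lemma}\label{Luk}
Let $\varrho$ be admissible.
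\begin{enumerate}
\item[(i)] We have $\W\nabla q=0$ and
\[
\|\varrho\W E\|_0+\|\varrho\Q E\|_0\lesssim\|\varrho E\|_0,\qquad \|\varrho\p_y\W E\|_0\lesssim\|\varrho\nabla E\|_0 .
\]
Moreover, $|\Q E|_0\le\int e^{-|y-y'|}|\dv E|_0\,dy'$, and for $\omega\in\{1,w_+,w_-\}$,
\begin{equation}\label{Wpt}
|\omega\W E|_0\lesssim|\omega E|_0+[\omega E]_1,\qquad
\int|(\omega\W E,V)|\,dy\lesssim\int|\omega E|_0\big([V]_0+[\nabla V]_0\big)dy .
\end{equation}
\item[(ii)] If $\dv h=0$, then $\W h=\U h$ and $|\p_yh|_0\lesssim|\p_y\U h|_0+|\nabla_xh|_0$. If also $h_3|_{y=0}=0$, then $h_3$ has mean zero in $x$, and $\|\varrho h\|_0\lesssim\|\varrho\,\U h\|_0$.
\item[(iii)] If $\dv\xi=\dv h=0$, then $\C(\xi,h):=\W(\xi\cdot\nabla h)-\xi\cdot\nabla\U h$ satisfies
\[
\|\varrho\,\C(\xi,h)\|_0\lesssim\big\|\varrho\,|\nabla\xi|_2|h|_0\big\|_{L^2_y}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta=(\p_y-\Lambda)(\p_y+\Lambda)$, we have $\Q\nabla q=-R(\p_y+\Lambda)q=-\U\nabla q$. An integration by parts gives
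\[
\W E=E_\parallel+R\int_y^\infty e^{-(y'-y)\Lambda}(\dv_xE_\parallel+\Lambda E_3)\,dy' .
\]
On the Fourier mode $k\ne0$, the kernel conjugated by $\varrho$ is bounded by $C|k|e^{-|k||y-y'|/2}$. Young's inequality gives the $L^2$ bound, and differentiating the formula gives the bound for $\p_y\W$. The remaining claims in (i) follow from $e^{-|k|s}\le e^{-s}$ and \eqref{loc}. For the last one, the derivative in $x$ is first moved onto $V$.

For (ii), use $h_\parallel=\U h-Rh_3$ and $\p_yh_3=-\dv_xh_\parallel$. They imply $(\p_y+\Lambda)h_3=-\dv_x\U h$. Hence $h_3=-\int_0^ye^{-(y-y')\Lambda}\dv_x\U h\,dy'$, and Young's inequality applies again.

For (iii), the identity $\dv(\xi\cdot\nabla h)=\dv(h\cdot\nabla\xi)$ yields
\[
\C(\xi,h)=\sum_{i=1,2}[R,\xi_i]\p_{x_i}h_3-[R,\xi_3]\dv_xh_\parallel+\Q(h\cdot\nabla\xi).
\]
The symbol of $R$ satisfies $|R(k)-R(l)||l|\le2|k-l|$. So the two commutators are bounded in $L^2(\mathbb T^2)$ by $C|\nabla_x\xi|_2|h|_0$. The last term is covered by (i).
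\end{proof}

The choice $\varrho=\omega e^{-|y-y_0|/4}$ shows that the $L^2$ bounds in (i) and (ii) also hold for the local norms $[\omega\,\cdot\,]_k$.

\subsection{The forced problem and its splitting}
Both theorems will follow from a result on the problem
\begin{equation}\label{forced}
\p_tz-J\p_yz+z\cdot\nabla z+\nabla p=D\Delta z+f,\qquad \dv z_\pm=0,\qquad z|_{t=-1}=0,
\end{equation}
with the boundary conditions \eqref{bcz}. Now $p=(p_+,p_-)$ is a pair. At times when $f=0$, the difference $p_+-p_-$ is harmonic with zero Neumann data, so we recover \eqref{els}.

\begin{proposition}\label{P}
Let $\jy f$ be smooth in $t\in\mathbb R$ with values in every $H^k(\Omega)$. Suppose $f=f^1+f^2$, where $f^1,f^2$ are $C^m$ in time, are supported in $-1<t\le0$, and satisfy
\begin{equation}\label{force}
\tn{\jy f^1}_m+\tn{\jy\p_yf^1}_m+\mu^{-1/2}\tn{\jy f^2}_m\le\eps .
\end{equation}
If \eqref{range} holds and $\eps>0$ is small in terms of $m$ and $\kappa$, then the solution of \eqref{forced} is global and satisfies \eqref{est}--\eqref{dec} on $[-1,\infty)$.
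\end{proposition}

For fixed $\nu,\eta>0$ we use the classical local theory (see \cite{ST,Te}). There is a unique strong solution, which can be continued as long as it is bounded in $L^\infty$. Since it starts from rest, it is smooth in time with values in every $H^k$. The weight $\jy$ is propagated, as one sees from energy estimates with bounded truncations of the weight. The same holds for the linear problem
\begin{equation}\label{veq}
\p_tv-J\p_yv+z\cdot\nabla v+\nabla q=\mu\Delta v+f,\qquad\dv v_\pm=0,\qquad v|_{t=-1}=0,
\end{equation}
with the conditions \eqref{bcz} imposed on $v$. The difference $r=z-v$ also satisfies \eqref{bcz}, and
\[
\p_tr-J\p_yr+z\cdot\nabla r+\nabla(p-q)=D\Delta r+(D-\mu I)\Delta v .
\]

Put $G=\U v$ and $K=\U r$. We treat the two unknowns together, using the notation
\[
\begin{array}{c|c|c|c|c|c|c}
h&H&\D&\omega&n&S^1&S^2\\\hline
v&G&\mu I&w&m&f^1&f^2\\
r&K&D&\mu^{-1/2}&m-1&0&(D-\mu I)\Delta v
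\end{array}
\]
Applying $\W$ to the equations, we obtain
\begin{gather}
\p_tH-J\p_yH-\D\Delta H+\W(z\cdot\nabla h)=\W S^1+\W S^2,\label{Heq}\\
H_++H_-=0,\qquad\p_y(H_+-H_-)=\A(H_+-H_-)\qquad\text{on }y=0 .\label{Hbc}
\end{gather}
Indeed, $H=h_\parallel$ and $\p_yH=\p_yh_\parallel+\A h_\parallel$ on the wall. Because $J$ is invertible, \eqref{Heq} can be solved for the normal derivative:
\begin{equation}\label{normal}
\p_yH=Jg^h+P^h,\qquad g^h=\p_tH+\W(z\cdot\nabla h)-\W S^1,\qquad P^h=-J(\D\Delta H+\W S^2).
\end{equation}

For a pair $V$ define
\[
N(V)=\sup_t\|V\|_0+\mu^{1/2}\tn{\bn V}_0+\sup_{y\ge0}\Big(\int_{-1}^T|V|_0^2\,dt\Big)^{1/2}+\sum_\pm\tn{V_\pm/w_\mp}_0 .
\]
Our functionals are
\begin{align*}
M_v&=\eps+\sum_{1\le|\alpha|\le m}N(w\p^\alpha G),&
Y_v&=\mu^{-1/2}\tn{wP^v}_{m-1}+\mu^{1/2}\tn{w\p_yP^v}_{m-1},\\
M_r&=\sum_{|\alpha|\le m-1}N(\mu^{-1/2}\p^\alpha K),&
Y_r&=\mu^{-1/2}\tn{P^r}_{m-2}+\mu^{1/2}\tn{\p_yP^r}_{m-2}.
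\end{align*}
Let $a_\pm$ be the sum of $[V_\pm]_0$ over all pairs $V=\omega\p^\alpha H$ occurring in $M_v$ and $M_r$. By Lemma \ref{Luk}, $[\omega\p^\alpha h_\pm]_0\lesssim a_\pm$ for the same indices. Finally, set
\[
M_*=\|a_+a_-\|_{L^2}^{1/2},\qquad M=M_v+M_r+Y_v+Y_r+M_*,\qquad L=\sup_{t,y}|z|_{m-2}.
\]
Until Section 5 we assume
\begin{equation}\label{boot}
M+L\le\delta,
\end{equation}
where $\delta$ is small in terms of $m$ and $\kappa$.

Testing \eqref{veq} with $v$ and then with $\p_tv$ produces no boundary terms, and gives
\begin{equation}\label{basic}
\sup_t\|v\|_0+\mu^{1/2}\tn{\bn v}_0\lesssim\eps .
\end{equation}
We have $w\bn\p^\alpha G=\bn(w\p^\alpha G)-(\bn w)\p^\alpha G$. So induction on $|\alpha|$ and Lemma \ref{Luk}(ii) yield
\begin{equation}\label{diss}
\mu^{1/2}\big(\tn{\bn v}_m+\tn{w\bn\p v}_{m-1}\big)\lesssim M_v,\qquad\tn{\bn r}_{m-1}\lesssim M_r .
\end{equation}
From the formula for $P^h$ and Lemma \ref{Luk}(ii) we also get
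\begin{equation}\label{second}
\mu^{1/2}\tn{w\Delta G}_{m-1}\lesssim Y_v+\eps,\qquad \mu^{1/2}\big(\tn{w\nabla^2v}_{m-1}+\tn{\nabla^2r}_{m-2}\big)\lesssim M .
\end{equation}

\section{Tangential Energy Estimates}
The main result of this section is the following.

\begin{lemma}\label{Ltan}
Under \eqref{boot},
\[
M_v\lesssim\eps+M^{3/2},\qquad M_r+M_*\lesssim\eps+Y_v+M^{3/2}.
\]
\end{lemma}

Its proof rests on a linear estimate.

\begin{lemma}\label{Llin}
Let $\D\in\{\mu I,D\}$. Let the pair $V$ satisfy \eqref{Hbc} and
\[
\p_tV-J\p_yV+z\cdot\nabla V-\D\Delta V=F=F^0+\p_t\Phi ,
\]
where $V$ and $\Phi$ vanish near $t=-1$. Suppose that
\[
\sum_\pm\iint|(F^0_\pm,V_\pm)|\,dy\,dt+\mu^{-1}\tn\Phi_0^2+\mu\tn{\p_t\Phi}_0^2\le\E^2,\qquad
\tn F_0\le2\tn{\nabla V}_0+\mu^{-1/2}\E .
\]
Then $N(V)\lesssim\E$. If $\tilde V$ is a second such pair, with bound $\tilde\E$ and either choice of $\D$, then $\|[V_+]_0[\tilde V_-]_0\|_{L^2}\lesssim\E\tilde\E$.
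\end{lemma}

\begin{proof}
\emph{Step 1: energy.} Note that $\sup_t\|\Phi\|_0^2\le2\tn\Phi_0\tn{\p_t\Phi}_0\le\E^2$. Let $\sigma=\D_{11}-\D_{12}>0$. By \eqref{Hbc},
\[
-\int_\Omega\D\Delta V\cdot\p_tV=\frac12\frac d{dt}\Big(\int_\Omega\D\nabla V:\nabla V+2\sigma(\A V_+,V_+)|_{y=0}\Big).
\]
Testing the equation with $\p_tV$ therefore gives
\begin{equation}\label{dt}
\mu^{1/2}\tn{\p_tV}_0\lesssim\mu^{1/2}\tn{\nabla V}_0+\E .
\end{equation}
The densities $e_\pm=\frac12|V_\pm-\Phi_\pm|_0^2$ satisfy $\p_te_\pm+\p_yj_\pm=s_\pm$, with
\begin{align*}
j_\pm&=\mp\tfrac12|V_\pm|_0^2+\tfrac12(z_{\mp,3}V_\pm,V_\pm)-((\D\p_yV)_\pm,V_\pm),\\
s_\pm&=-((\D\nabla V)_\pm,\nabla V_\pm)+(F^0_\pm,V_\pm)-(\p_tV_\pm-\p_t\Phi_\pm,\Phi_\pm).
\end{align*}
On the wall, $j_++j_-=-2\sigma(\A V_+,V_+)\le0$. Add the two identities and integrate. Since $\D\ge\kappa^{-1}\mu I$, \eqref{dt} and Young's inequality give
\begin{equation}\label{en}
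\sup_t\|V\|_0^2+\mu\tn{\bn V}_0^2+\int|j_++j_-|(t,0)\,dt+\sum_\pm\iint|s_\pm|\,dy\,dt\lesssim\E^2 .
\end{equation}

\emph{Step 2: reflection.} Define $(e,j)(t,y)=(e_-,j_-)(t,y)$ for $y>0$, and $(e,j)(t,y)=(e_+,-j_+)(t,-y)$ for $y<0$. By \eqref{en}, $\p_te+\p_yj$ is a measure on $(-1,T)\times\mathbb R$ of total variation $O(\E^2)$. By \eqref{boot} we may assume $|z|\le1/16$. Then Young's inequality gives
\begin{equation}\label{flux}
j\ge\tfrac12e-\rho,\qquad \rho=C\big(|\Phi|_0^2+\mu^2|\p_yV|_0^2\big)(t,|y|),\qquad\iint\rho\,dy\,dt\lesssim\mu\E^2 .
\end{equation}
Let $\vartheta\ge0$ satisfy $\int\vartheta\lesssim1$ and $\sup\vartheta\lesssim\mu^{-1}$, and let $\Theta(y)=\int_{-\infty}^y\vartheta$. For $\lambda\in\{0,1\}$, integrate in time the derivative of $\int e\,\Theta(y+\lambda t)\,dy$. By \eqref{flux},
\[
\iint\vartheta(y+\lambda t)\,e\,dy\,dt\lesssim\E^2 .
\]
We also have $|V_\pm|_0^2\lesssim e_\pm+|\Phi|_0^2$. The choice $\lambda=1$, $\vartheta=\jy^{-2}$ therefore gives $\tn{V_\pm/w_\mp}_0\lesssim\E$. Next take $\lambda=0$, and let $\mu\vartheta$ be the indicator function of $y_0\le|y|\le y_0+\mu$. Since
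\[
|V|_0^2(t,y_0)\lesssim\mu^{-1}\int_{y_0}^{y_0+\mu}|V|_0^2\,dy+\mu\|\p_yV\|_0^2,
\]
this bounds the remaining term of $N(V)$.

\emph{Step 3: interaction.} Take $\vartheta=e^{-|y|/4}$ and $I(t)=\iint e(t,y)\tilde e(t,y')\Theta(y+y')\,dy\,dy'$. Then $0\le I\lesssim\E^2\tilde\E^2$. Up to terms of norm $O(\E^2\tilde\E^2)$ in $L^1(-1,T)$,
\[
I'(t)=\iint\vartheta(y+y')\big(j(y)\tilde e(y')+e(y)\tilde j(y')\big)dy\,dy' .
\]
By \eqref{flux}, $\iiint\vartheta(y+y')e(y)\tilde e(y')\,dy\,dy'dt\lesssim\E^2\tilde\E^2$. Restrict this integral to $y<0<y'$. Using $\tn\Phi_0+\sup_t\|\Phi\|_0\lesssim\E$ and the corresponding bound for $\tilde\Phi$, we get
\[
\iiint e^{-|y-y'|/4}|V_+|_0^2(t,y)\,|\tilde V_-|_0^2(t,y')\,dy\,dy'dt\lesssim\E^2\tilde\E^2 .
\]
The left side dominates $\|[V_+]_0[\tilde V_-]_0\|_{L^2}^2$, up to a constant.
\end{proof}

The nonlinear terms contain normal derivatives. In Lemma \ref{Lfirst}, whose proof does not use the present section, we construct positive envelopes $c_\pm\ge b_\pm\ge a_\pm$ such that
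\begin{gather}
|w\bn v_\pm|_{m-3}+[w\nabla v_\pm]_{m-2}+\mu^{-1/2}\big(|r_\pm|_{m-3}+[\nabla r_\pm]_{m-3}\big)\lesssim b_\pm,\label{eb}\\
|w\p v_\pm|_{m-2}+[w\nabla v_\pm]_{m-1}+\mu^{-1/2}[\nabla r_\pm]_{m-2}\lesssim c_\pm,\label{ec}\\
\sup_{t,y}b_\pm+\|c_\pm/w_\mp\|_{L^2}+\|c_\pm(\cdot,0)\|_{L^2_t}\lesssim M,\qquad\|c_\pm b_\mp\|_{L^2}\lesssim M^2 .\label{ebc}
\end{gather}

\begin{proof}[Proof of Lemma \ref{Ltan}]
Let $V=\omega\p^\alpha H$ be one of the pairs in $M_v$ or $M_r$. It satisfies \eqref{Hbc}, because $w_+=w_-$ and $\p_yw_+=-\p_yw_-$ on the wall. Since $(\p_t\mp\p_y)w_\pm=0$, it solves the equation of Lemma \ref{Llin} with $F=F^{\rm lin}+F^{\rm nl}$. Here
\[
F^{\rm lin}_\pm=
\begin{cases}
w_\pm\p^\alpha\W f_\pm-2\mu(\p_yw_\pm)\p_y\p^\alpha G_\pm-\mu(\p_y^2w_\pm)\p^\alpha G_\pm,&h=v,\\
\mu^{-1/2}\mu'\p^\alpha\Delta G_\mp,&h=r,
\end{cases}
\]
and
\begin{equation}\label{nl}
F^{\rm nl}_\pm=(\p_y\omega_\pm)z_{\mp,3}\p^\alpha H_\pm-\omega_\pm\C(z_\mp,\p^\alpha h_\pm)
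-\sum_{\beta+\gamma=\alpha,\ \beta\ne0}\tbinom\alpha\beta\omega_\pm\W(\p^\beta z_\mp\cdot\nabla\p^\gamma h_\pm).
\end{equation}
We claim that there is $\Phi$ with
\begin{equation}\label{claim}
\sum_\pm\iint|(F^{\rm nl}_\pm-\p_t\Phi_\pm,V_\pm)|\,dy\,dt\lesssim M^3,\qquad
\tn{F^{\rm nl}}_0+\tn{\p_t\Phi}_0+\mu^{-1/2}\tn\Phi_0\lesssim M^2 .
\end{equation}
Insert $z=v+r$ in \eqref{nl}, and let $X_\pm$ be one of the resulting terms. Call it \emph{low} if it comes from the first two terms of \eqref{nl} or has $|\beta|\le m-5$, and \emph{high} otherwise. For a high term, $|\gamma|+2\le6\le m-3$. The term with $z$ replaced by $r$, $h=v$ and $\beta=\alpha$ is postponed to Case 4.

\emph{Case 1: low terms.} We show that $\tn{X_\pm/b_\mp}_0\lesssim M$. This is enough, because $\tn{b_\mp V_\pm}_0\lesssim M^2$ and $\sup b_\mp\lesssim M$ by \eqref{ebc}. We use Lemma \ref{Luk} with $\varrho=\omega_\pm/b_\mp$.

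Suppose first that $z$ is replaced by $v$. By \eqref{eb} and Poincar\'e's inequality for $v_3$,
\[
|v_{\mp,3}|_2+|\nabla v_\mp|_2+|\p^\beta v_\mp|_2\lesssim b_\mp/w_\mp .
\]
Since $|\gamma|\le n-1$, Lemma \ref{Luk}(i),(iii) and \eqref{ec} give
\[
\tn{X_\pm/b_\mp}_0\lesssim\tn{\omega\p^\alpha h_\pm/w_\mp}_0+\tn{\omega\nabla h_\pm/w_\mp}_{n-1}\lesssim\|c_\pm/w_\mp\|_{L^2}\lesssim M .
\]

If $z$ is replaced by $r$, we use $|r_\mp|_{m-3}\lesssim\mu^{1/2}b_\mp$, and estimate the two terms in the definition of $\C$ separately. Then $\tn{X_\pm/b_\mp}_0$ is bounded by $C\mu^{1/2}\tn{\p^\alpha G}_0$ for the first term of \eqref{nl}, which occurs only if $h=v$. For the other terms it is bounded by $C\mu^{1/2}\tn{\omega\nabla\p^\gamma h}_0$ with $|\gamma|\le n$, where $\gamma\neq0$ if $h=v$. Both quantities are $O(M)$ by \eqref{diss}.

\emph{Case 2: high terms with $z$ replaced by $v$.} Lemma \ref{Luk} with $\varrho=w_\mp\omega_\pm$ gives
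\[
\tn{w_\mp X_\pm}_0\lesssim\big\|\,|w\p^\beta v_\mp|_0\,|\omega\nabla h_\pm|_6\big\|_{L^2}.
\]
If $h=v$, the second factor is at most $Cb_\pm$, and the first has local norm at most $Ca_\mp$. If $h=r$, then $|\beta|\le m-1$. So the first factor is at most $Cc_\mp$, and the second has local norm at most $Cb_\pm$. In both cases \eqref{loc} and \eqref{ebc} give $\tn{w_\mp X_\pm}_0\lesssim M^2$. We pair this with $\tn{V_\pm/w_\mp}_0\le M$.

\emph{Case 3: high terms with $z$ replaced by $r$.} Here $|\beta|\le m-1$. Since $|\alpha|\ge2$, \eqref{diss} gives $\mu^{1/2}\tn V_0\lesssim M$. By \eqref{Wpt} and the Cauchy--Schwarz inequality on unit intervals in $y$,
\begin{align*}
\iint|(X_\pm,V_\pm)|\,dy\,dt&\lesssim\iint[\p^\beta r_\mp]_0[\omega\nabla h_\pm]_6\big([V]_0+[\nabla V]_0\big)dy\,dt\\
&\lesssim\|a_\mp b_\pm\|_{L^2}\,\mu^{1/2}\big(\tn V_0+\tn{\nabla V}_0\big)\lesssim M^3 .
\end{align*}
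Furthermore, $\sup_y|\p^\beta r|_0\lesssim\|\bn r\|_{m-1}$, and $\sup_t\|\omega\nabla h\|_6\lesssim M$ by Lemma \ref{Lfirst}. Hence $\tn X_0\lesssim M^2$.

\emph{Case 4: $X=w\W(\p^\alpha r\cdot\nabla v)$.} Write $\p^\alpha=\p_*\p^{\alpha'}$, where $\p_*$ is one tangential derivative, and put $\Psi=w\W(\p^{\alpha'}r\cdot\nabla v)$. Then
\[
X=\p_*\Psi-w\W(\p^{\alpha'}r\cdot\nabla\p_*v)-(\p_*w)\W(\p^{\alpha'}r\cdot\nabla v).
\]
If $|\alpha'|\le m-5$, the last two terms are treated as in Case 1, using \eqref{basic} for the last one. Otherwise they are treated as in Case 3. By \eqref{eb}, \eqref{ebc} and \eqref{diss},
\[
\tn\Psi_0\lesssim\mu^{1/2}\sum_\pm\|a_\mp b_\pm\|_{L^2}\lesssim\mu^{1/2}M^2,\qquad\tn X_0\lesssim M\tn{\bn r}_{m-1}\lesssim M^2 .
\]
Thus $\tn{\p_*\Psi}_0\lesssim M^2$ as well. If $\p_*=\p_t$, take $\Phi=-\Psi$. If $\p_*=\p_{x_i}$, take $\Phi=0$ and use $(\p_*\Psi_\pm,V_\pm)=-(\Psi_\pm,\p_*V_\pm)$. When $h=r$ this case does not occur, and $\Phi=0$. This proves \eqref{claim}.

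It remains to treat the linear terms. Let $h=v$, $|\alpha|=k$, and $E_k=\eps+\sum_{1\le|\beta|\le k}N(w\p^\beta G)$. As in \eqref{diss}, $\mu^{1/2}\tn{\p^\alpha G}_0\lesssim E_{k-1}$. Since $|\p_yw|\le1$ and $|w\p_y^2w|\le1$,
\begin{gather*}
\sum_\pm\iint|(F^{\rm lin}_\pm,V_\pm)|\,dy\,dt\lesssim\eps E_k+\mu\tn{\p^\alpha G}_0\big(\tn{\p_yV}_0+\tn{\p^\alpha G}_0\big)\lesssim E_{k-1}E_k,\\
\tn{F^{\rm lin}}_0\le2\tn{\nabla V}_0+C\mu^{-1/2}E_{k-1}.
\end{gather*}
Lemma \ref{Llin} gives $E_k^2\lesssim E_{k-1}E_k+M^3$. By induction, $M_v\lesssim\eps+M^{3/2}$.

Let $h=r$. The source in the equation for $V_\pm$ is a wave of the opposite family, and \eqref{second} gives $\tn{w_\mp F^{\rm lin}_\pm}_0\lesssim Y_v+\eps$. So Lemma \ref{Llin} applies with
\[
\E^2\lesssim(Y_v+\eps)(M_r+Y_v+\eps)+M^3 .
\]
This yields the bound for $M_r$. All the numbers $\E$ are now $O(\eps+Y_v+M^{3/2})$, and the last assertion of Lemma \ref{Llin} bounds $M_*$.
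\end{proof}

\section{Normal derivative estimates}
This section exploits the identity \eqref{normal}, which is the form that the idea of \cite{CLX1,LXY2} takes in our variables.

\subsection{The first order normal derivatives}
\begin{lemma}\label{Lfirst}
Under \eqref{boot}, there are positive envelopes $c_\pm\ge b_\pm\ge a_\pm$ satisfying \eqref{eb}--\eqref{ebc}. Moreover,
\begin{gather}
L+\sup_t\big(\|w\nabla v\|_{m-2}+\mu^{-1/2}\|\nabla r\|_{m-3}+\|\nabla z\|_{m-2}\big)+\sup_{t,y}|\nabla z|_{m-4}\lesssim M,\label{sup}\\
\zeta(t):=\|z\|_{m-1}+\|\nabla z\|_{m-1}\lesssim M+\pi(t),\qquad\text{where }\|\pi\|_{L^2_t}\lesssim M .\label{zeta}
\end{gather}
\end{lemma}

\begin{proof}
Define the envelope
\begin{align*}
d={}&\eps\langle t\rangle^{-1}e^{-y/4}+[wf^1]_m+[w\p_yf^1]_m+\mu^{-1/2}[wP^v]_{m-1}+\mu^{1/2}[w\p_yP^v]_{m-1}\\
&+\mu^{-1/2}[P^r]_{m-2}+\mu^{1/2}[\p_yP^r]_{m-2}.
\end{align*}
Let $d_0\le d$ be the same expression with every index lowered by one, and put $b_\pm=a_\pm+d_0$. By \eqref{time},
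\[
\|d\|_{L^2}+\sup_t\|b_\pm\|_{L^2_y}+\sup_{t,y}b_\pm\lesssim M .
\]
For $k\le n-1$, \eqref{normal} and Lemma \ref{Luk} give
\begin{equation}\label{absorb}
[\omega\nabla h_\pm]_k\lesssim a_\pm+[\omega S^1]_k+[\omega P^h]_k+[\omega_\pm z_\mp\cdot\nabla h_\pm]_k .
\end{equation}
For $k\in\{m-3,m-2\}$ the last term is at most $CL[\omega\nabla h_\pm]_k$, and it is absorbed. Hence
\[
[w\nabla v_\pm]_{m-2}+\mu^{-1/2}[\nabla r_\pm]_{m-3}\lesssim b_\pm,\qquad\mu^{-1/2}[\nabla r_\pm]_{m-2}\lesssim a_\pm+d .
\]
Also $\sup_t\|\nabla r\|_{m-2}\lesssim M$ by \eqref{time} and \eqref{diss}. This proves \eqref{sup}, except for its last term.

For $h=v$ and $k=m-1$, \eqref{prod} bounds the last term of \eqref{absorb} by $CL[w\nabla v_\pm]_{m-1}+C\zeta b_\pm$. Thus
\[
[w\nabla v_\pm]_{m-1}\lesssim a_\pm+d+\zeta b_\pm .
\]
Taking $L^2_y$ norms, we get $\zeta\lesssim M+\pi+M\zeta$ with $\pi=\|d\|_{L^2_y}+\|\nabla r\|_{m-1}$. This gives \eqref{zeta}.

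Set $c_\pm=a_\pm+d_1$, where $d_1=d+\pi(b_++b_-)$. Then $[w\nabla v_\pm]_{m-1}\lesssim c_\pm$, and $d_1$ is an envelope with $\|d_1\|_{L^2}\lesssim M$. The definitions of $N$ and $M_*$ give
\[
\|a_\pm/w_\mp\|_{L^2}+\|a_\pm(\cdot,0)\|_{L^2_t}\lesssim M,\qquad\|a_+a_-\|_{L^2}\le M^2 .
\]
Together these prove \eqref{ebc}. By \eqref{loc} with $s=1$,
\[
|w\p v_\pm|_{m-2}\lesssim c_\pm,\qquad|w\p v_\pm|_{m-3}+\mu^{-1/2}|r_\pm|_{m-3}\lesssim b_\pm .
\]

It remains to bound $\p_yh$ pointwise. By \eqref{loc} with $s=\mu$, we have $|wP^v|_{m-2}+|P^r|_{m-3}\lesssim d_0$. So \eqref{normal}, \eqref{Wpt} and Lemma \ref{Luk}(ii) give
\[
|w\nabla v_\pm|_{m-3}\lesssim b_\pm+L|w\nabla v_\pm|_{m-3}+L[w\nabla v_\pm]_{m-2},
\]
whence $|w\nabla v_\pm|_{m-3}\lesssim b_\pm$. The same argument, without weight and at order $m-4$, gives $|\nabla r|_{m-4}\lesssim M$.
\end{proof}

\subsection{The second order normal derivatives}
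\begin{lemma}\label{Lsecond}
Under \eqref{boot},
\[
Y_v\lesssim M_v+M^2,\qquad Y_r\lesssim\eps+Y_v+M_r+M^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an ordinary differential system.} Suppose that $P\in H^1_yL^2_x$ satisfies $JP+\D\p_yP=\phi$, and $P_+-P_-=\Gamma$ at $y=0$. Then
\begin{equation}\label{ode}
\|P\|_0+\mu\|\p_yP\|_0\lesssim\|\phi\|_0+\mu^{1/2}|\Gamma|_0 .
\end{equation}
To see this, put $P_1=P_++P_-$ and $P_2=P_+-P_-$. The system reads
\[
P_2+\tilde\nu\p_yP_1=\phi_++\phi_-,\qquad P_1+\tilde\eta\p_yP_2=\phi_+-\phi_-,
\]
where $(\tilde\nu,\tilde\eta)$ is $(\mu,\mu)$ or $(\nu,\eta)$. Subtracting $\Gamma e^{-y/\mu}$ from $P_2$ changes the right sides by $O(\mu^{1/2}|\Gamma|_0)$ in $L^2$. So we may assume $P_2|_{y=0}=0$. Multiply the equations by $\tilde\eta P_2$ and $\tilde\nu P_1$, and add. The term $\tilde\nu\tilde\eta\,\p_y(P_1,P_2)$ integrates to zero, which bounds $P$. The equations then bound $\mu\p_yP$.

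If $\D=\mu I$, the weight $w$ may be inserted in every term of \eqref{ode}. Indeed, $wP$ solves the same system with source $w\phi+\mu(\p_yw)P$ and boundary datum $\langle t\rangle\Gamma$.

By \eqref{normal} and \eqref{Hbc}, $P^h$ solves such a system with
\[
\phi=-\D J\p_yg^h-\D\Delta_xH-\W S^2,\qquad \Gamma=\big(2\A H_+-g^h_+-g^h_-\big)\big|_{y=0}.
\]
Let $\varpi=w$ if $h=v$, and $\varpi=1$ if $h=r$. Apply \eqref{ode} to $\p^\alpha P^h$ for $|\alpha|\le n-1$, and integrate in time. The linear terms are controlled by \eqref{force}, \eqref{diss}, the first bound in \eqref{second}, and the trace term in $N$. We obtain
\[
Y_v\lesssim M_v+Z_v,\qquad Y_r\lesssim\eps+Y_v+M_r+Z_r,
\]
where
\[
Z_h=\mu^{1/2}\tn{\varpi\nabla(z\cdot\nabla h)}_{n-1}+\big\|\,|\varpi\W(z\cdot\nabla h)|_{n-1}(\cdot,0)\big\|_{L^2_t}.
\]
We now show that $Z_h\lesssim M^2$.

\emph{Step 2: the interior term.} By \eqref{prod}, \eqref{sup} and the embedding $H^1_y\subset L^\infty_y$, any pair $\xi$ satisfies
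\[
\|\varpi\nabla(z\cdot\nabla\xi)\|_{m-2}\lesssim M\big(\|\varpi\nabla\xi\|_{m-2}+\|\varpi\nabla^2\xi\|_{m-2}\big).
\]
The same bound holds for each Leibniz term. In view of \eqref{diss} and \eqref{second}, the choice $\xi=r$ settles the case $h=r$. The choice $\xi=\p v$ settles all terms $\nabla(\p^\beta z\cdot\nabla\p^\gamma v)$ with $\gamma\ne0$. For $\gamma=0$ and $|\beta|\le m-1$,
\[
\|w\nabla(\p^\beta z\cdot\nabla v)\|_0\lesssim\|\nabla z\|_{m-1}\sup_y|w\nabla v|_2+\zeta\,\|w\nabla^2v\|_2 .
\]
By \eqref{second} and \eqref{time}, $\mu^{1/2}\|w\nabla^2v\|_2$ is $O(M)$ in $L^2_t\cap L^\infty_t$. So \eqref{diss}, \eqref{eb} and \eqref{zeta} bound the right side in $L^2_t$ by $C\mu^{-1/2}M^2$.

\emph{Step 3: the trace.} Write $\W=\U+\Q$. On the wall, $z_3=0$ and $h=(H,0)$, so $z\cdot\nabla h$ involves only $z_\parallel$ and $\nabla_xH$. Also $\dv(z\cdot\nabla h)$ is a sum of products of components of $\nabla z$ and $\nabla h$. Put
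\[
\tau_k(t)=\big(|\varpi\nabla_xH|_k+[\varpi\nabla h]_k\big)(t,0).
\]
Lemma \ref{Luk}(i), \eqref{prod}, \eqref{sup} and the Cauchy--Schwarz inequality in $y$ give
\[
|\varpi\W(z\cdot\nabla h)|_{n-1}(t,0)\lesssim M\tau_{n-1}(t)+\zeta(t)\tau_2(t).
\]
By the definition of $N$ and \eqref{eb}--\eqref{ebc}, $\|\tau_{n-1}\|_{L^2_t}+\sup_t\tau_2\lesssim M$. Together with \eqref{zeta}, this completes the proof.
\end{proof}

\section{The Proof of Theorems \ref{T1} and \ref{T2}}
\begin{proof}[Proof of Proposition \ref{P}]
Assume \eqref{boot}. Lemmas \ref{Ltan} and \ref{Lsecond} bound successively $M_v$, $Y_v$, $M_r+M_*$ and $Y_r$ by $C(\eps+M^{3/2})$. Lemma \ref{Lfirst} gives $L\lesssim M$. For small $\delta$ it follows that
\[
M+L\le C\eps .
\]
The left side is continuous in $T$ and equals $\eps$ for $T$ near $-1$. If $C\eps<\delta$, the bound therefore holds on the whole interval of existence. In particular $z$ stays bounded, so it is global.

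Estimate \eqref{est} follows from \eqref{basic}--\eqref{second} and \eqref{sup}. On the interval $[y,y+w_\pm(t,y)/2]$ the weight $w_\pm$ is comparable to its value at $y$. Hence
\[
|v_\pm|_2^2\lesssim w_\pm^{-1}\|v\|_2\big(\|v\|_2+\|w\p_yv\|_2\big)\lesssim\eps^2w_\pm^{-1}.
\]
Since $|r|_2\lesssim\eps\mu^{1/2}$ by \eqref{eb}, we obtain \eqref{dec}.
\end{proof}

We record two further consequences. By \eqref{second}, \eqref{eb} and \eqref{ebc}, for every $T$,
\begin{equation}\label{small}
\sup_t\|r\|_0+\tn{r\cdot\nabla v}_0+\mu\tn{\Delta G}_0\lesssim\eps\mu^{1/2}.
\end{equation}
If $T\le1/\mu$, the index $\alpha=0$ may be added to $M_v$ and to $a_\pm$. Indeed, for $V=wG$ only the first two terms of \eqref{nl} occur. Case 1 and the estimate of $F^{\rm lin}$ apply to this pair as soon as $\mu^{1/2}\tn G_0\lesssim\eps$, and for $T\le1/\mu$ this follows from \eqref{basic}. Repeating the argument with the enlarged family gives $[wv_\pm]_0\lesssim a_\pm$. Hence
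\begin{equation}\label{null}
\tn{w_+w_-\,v\cdot\nabla v}_0\lesssim\sum_\pm\|a_\mp b_\pm\|_{L^2}\lesssim\eps^2\qquad\text{if }T\le1/\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. For $-1\le t\le0$ set
\begin{equation}\label{borel}
z^a(t)=\sum_{j\ge0}\chi(t/s_j)\frac{t^j}{j!}z^{(j)} .
\end{equation}
Here $s_j=1$ for $j\le m+1$. As in Borel's lemma, choose the other $s_j$ so small that the series converges with all weighted derivatives, and that $\jy$ times its tail $j>m+1$ has norm at most $\eps$ in $C^{m+1}_tH^{m+2}$. Then $z^a$ is divergence free and satisfies \eqref{bcz}. By the definition of $z^{(j)}$, the residual
\[
f=\mathbb P\big(\p_tz^a-J\p_yz^a+z^a\cdot\nabla z^a-D\Delta z^a\big)
\]
vanishes to infinite order at $t=0$. Extend it by zero.

Write $z^a=\varphi+\psi$, where $\psi=\chi(t)\sum_{j\le m+1}t^j\psi_j/j!$. For $t\le0$ put
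\[
f^1=\mathbb P(\p_t\varphi-J\p_y\varphi+\varphi\cdot\nabla\varphi),\qquad f^2=f-f^1 .
\]
Since $\U\mathbb P=\W$, Lemma \ref{Luk} shows that $\mathbb P$ is bounded on $L^2$ and on $H^1$ with the weight $\jy$. Every term of $f^2$ contains $\psi$ or $D$. So \eqref{data} gives, for $i,|\beta|\le m$ and $-1\le t\le0$,
\[
\|\jy\p_t^i\p_x^\beta f^1\|_{H^1}+\mu^{-1/2}\|\jy\p_t^i\p_x^\beta f^2\|_{L^2}\lesssim\eps .
\]
We have $\p_t^if^1(0)=-\p_t^if^2(0)$, so the function $\chi(t)\sum_{i\le m}t^i\p_t^if^1(0)/i!$ obeys both bounds. Subtract it from $f^1$ and add it to $f^2$. The extensions by zero are then $C^m$ in time, and \eqref{force} holds with $C\eps$ in place of $\eps$.

By uniqueness, the solution given by Proposition \ref{P} equals $z^a$ for $t\le0$. Its restriction to $t\ge0$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Define $z^a$ by \eqref{borel}, now with the $z^{(j)}$ computed for $D=0$. They satisfy $\|\jy z^{(j)}\|_{H^{m+2}}\lesssim\eps$ for $j\le m+1$. Let
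\[
f=f^1=\mathbb P(\p_tz^a-J\p_yz^a+z^a\cdot\nabla z^a)\quad\text{for }t\le0,\qquad f=0\quad\text{for }t>0 .
\]
This force does not depend on $\nu,\eta$. Proposition \ref{P} gives global solutions $z$ of \eqref{forced}. By \eqref{est}, each of them solves the ideal equations with force $f$ up to the error $D\Delta z$, and $\tn{D\Delta z}_0\lesssim\eps\mu^{1/2}$.

Let $z$ and $\tilde z$ solve the ideal equations with the same force, up to errors $\mathcal R$ and $\tilde{\mathcal R}$, and satisfy the first two conditions in \eqref{bcz}. The energy identity for their difference has no boundary term, so
\begin{equation}\label{stab}
\frac d{dt}\|z-\tilde z\|_0\le C\|\nabla z\|_{L^\infty}\|z-\tilde z\|_0+\|\mathcal R-\tilde{\mathcal R}\|_0 .
\end{equation}
Hence our family is Cauchy in $C([-1,T];L^2)$ as $\mu\to0$, for every $T$. Its limit $z^0$ solves the ideal problem with force $f$, and inherits \eqref{est}--\eqref{dec} with $\mu=0$. Inequality \eqref{stab} also gives uniqueness and
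\[
\sup_{-1\le t\le0}\|z-z^a\|_0\lesssim\eps\mu^{1/2}.
\]
Since $z^a(0)=z_0$, this proves (a) and (b). By \eqref{small}, $v\to z^0$ in $C([-1,T];L^2)$, while $\nabla v$ stays bounded. We may thus pass to the weak limit in \eqref{null}:
\begin{equation}\label{null0}
\int_0^\infty\langle t\rangle^2\|z^0\cdot\nabla z^0\|_0^2\,dt\lesssim\eps^4 .
\end{equation}

Now consider any family as in (c). Each member was constructed through Proposition \ref{P}, so it has a splitting $z=v+r$ satisfying \eqref{small} and \eqref{null}. By \eqref{stab}, $z\to z^0$ in $C([0,t_0];L^2)$ for every fixed $t_0$. For $t\ge0$, the difference $\Xi=G-\U z^0$ satisfies $\Xi_++\Xi_-=0$ on the wall, and
\[
\p_t\Xi-J\p_y\Xi=\mu\Delta G-\W\big(r\cdot\nabla v+v\cdot\nabla v-z^0\cdot\nabla z^0\big).
\]
The energy inequality, \eqref{small}, \eqref{null} and \eqref{null0} give, for $1\le t_0\le t\le1/\mu$,
\[
\|z(t)-z^0(t)\|_0\lesssim\|\Xi(t)\|_0+\mu^{1/2}\lesssim\|z(t_0)-z^0(t_0)\|_0+(\mu t)^{1/2}+t_0^{-1/2}.
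\]
Let $\mu\to0$ and then $t_0\to\infty$. This proves \eqref{conv1} in $L^2$. Interpolation with the uniform Lipschitz bound gives it in $L^\infty$.

Finally, if $y\le\ell+\theta t$ and $t\ge t_0$, then $w_\pm\ge(1-\theta)t_0-\ell$. By \eqref{dec}, both $z$ and $z^0$ are uniformly small in this region when $t_0$ is large and $\mu$ is small. For $t\le t_0$ we use \eqref{conv1}. This proves \eqref{conv2}.
\end{proof}

\end{document}
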